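\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Wt}{\widetilde{\mathcal W}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Arrest of Ostwald ripening]{Arrest of Ostwald ripening by elastic misfit in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

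\begin{abstract}
We show that coherency stress can stabilize a bulk array of separated precipitates against coarsening, with no constraint on their shapes. For cubic crystals with Zener ratio less than one, small dilatational misfit and cubic Wulff shape, we exhibit a periodic array of cubes which is a strict $L^1$-local minimizer of the free energy up to translations, uniformly in the period of the perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the late stage of phase separation in an alloy, large precipitates grow and small ones disappear. This process, called Ostwald ripening, is driven by surface energy. Since that energy is a strictly concave function of the volume of a particle of given shape, it admits no stable configuration of two or more separated particles. If the precipitates are coherent with the matrix and have a different lattice parameter, they also interact through the elastic field. In some such alloys the particles form regular arrays, and in some coarsening is seen to slow down or even to stop, see \cite{AN} and the review \cite{FPL}.

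The standard sharp interface model is based on the free energy
\begin{equation}\label{energy}
\J(F):=\int_{\pa^*F}\varphi(\nu_F)\,d\mathcal H^2+\min_u\frac12\int \C\big(E(u)-\e\chi_FI\big):\big(E(u)-\e\chi_FI\big)\,dx .
\end{equation}
Here $F$ is the region occupied by the precipitates, whose total volume is prescribed, and $\varphi$ is the surface tension. The elasticity tensor $\C$ is the same in the two phases, $E(u)$ is the symmetric gradient of the displacement, and $\e\neq0$ is the misfit. To describe the bulk of the material one imposes periodic conditions on an arbitrarily large box.

A long-standing question, associated with the name \emph{inverse coarsening}, is whether the elastic term can make an array of separated particles stable. Affirmative answers were obtained in models where the shape of the particles is prescribed, by Perovic, Purdy and Brown \cite{PPB} for arrays of plates and by Johnson, Voorhees and Zupon \cite{Jo,JVZ} for pairs of spheres; see also \cite{Kh}. The picture changes when the shapes are free. Simulations show that small particles may grow at the expense of large ones \cite{WCK,SV}, and that a difference between the moduli of the phases may make coarsening very slow \cite{ON}. However, the two-dimensional sharp interface computations in \cite{SV,TAV} found no stabilization.

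Two general facts also speak against stability. If $\C$ is isotropic, the elastic term depends only on $|F|$ (the Bitter--Crum theorem, see \cite{FPL}). For any $\C$, dilating a pattern lowers its surface energy per unit volume and leaves its elastic energy per unit volume unchanged. On this basis ripening is regarded as inevitable in local elasticity in \cite{QLZ}. The scaling argument excludes global minimality, but it says nothing about local minimality. Rigorous results for models of this kind include the derivation of the dynamics from the Cahn--Larch\'e system \cite{AS} and the energy scaling of an optimal inclusion \cite{KK}. To our knowledge, no stable array of separated particles with free shapes was known.

In this paper we prove that such arrays exist in three dimensions. We take the crystalline surface tension $\varphi(\nu)=|\nu_1|+|\nu_2|+|\nu_3|$, whose Wulff shape is a cube. We allow every positive definite cubic tensor $\C$ whose elastic constants satisfy
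\begin{equation}\label{moduli}
H:=c_{11}-c_{12}-2c_{44}>0,\qquad \beta:=c_{12}+c_{44}>0 .
\end{equation}
The first condition says that the Zener ratio is less than one, as it is for niobium, molybdenum and rock salt. Let $G$ be the union of the black cells of the three-dimensional checkerboard, each shrunk about its center by a factor $1-\de$, so that the particles are a positive distance apart. We show that if the misfit is small, and $\de$ is small in terms of the misfit, then $G$ is a local minimizer of $\J$, and the energy grows quadratically with the distance from the translates of $G$, see Theorem~\ref{thm:main}. The competitors are arbitrary sets of finite perimeter, and only their total volume is fixed. All the particles may be perturbed at the same time, and no constant depends on the size of the periodic box.

We draw two consequences. Every continuous evolution which preserves volume, does not increase the energy and starts near $G$ with nearly the same energy remains near $G$ for all times, see Theorem~\ref{thm:dyn}. Moreover, in any given box the stable array persists for all surface tensions close to $\varphi$, in particular for smooth uniformly elliptic ones, see Theorem~\ref{thm:smooth}.

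Let us explain how a weak elastic field can overcome the capillary instability. The point is that its first and second variations have different sizes. By cubic symmetry the elastic potential of an array of boxes is bounded, uniformly in $\de$. The elastic term therefore acts as a small forcing, and a stability inequality of Figalli and Zhang \cite{FZ} reduces the problem to arrays of boxes. For a single crystal, reductions of this type appear in \cite{FM,CNT,BCT}. On the other hand, the second variation contains a positive term of order $|\log\de|$, produced by the nearly touching edges, which ties together adjacent coplanar faces (Proposition~\ref{prop:edge}). It leaves free only the translations of entire planes of faces. Along these the surface energy is neutral, and we show that the elastic energy is strictly stable for all moduli satisfying \eqref{moduli} (Proposition~\ref{prop:planar}). The last step, which combines the two estimates, requires dimension three. The general scheme of deducing quantitative $L^1$-local minimality from the second variation is familiar from the work of Acerbi, Fusco and Morini \cite{AFM} on the Ohta--Kawasaki energy, where, unlike here, the nonlocal term itself favors fine patterns.

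Section~\ref{sec:prel} contains the notation and the Fourier representation of the energy. Arrays of boxes are studied in Section~\ref{sec:boxes} and general competitors in Section~\ref{sec:min}. The two consequences are proved in Sections~\ref{sec:dyn} and~\ref{sec:smooth}, and three technical lemmas in the Appendix.

We stress that the arrays we find are metastable, and that our proof requires gaps which are exponentially small in terms of the misfit. We do not know whether stable arrays exist for the isotropic surface tension, or for Zener ratio greater than one.

\section{Preliminaries}\label{sec:prel}

Throughout the paper $C$ and $c$ denote positive constants depending only on $\C$. Further dependences are shown by subscripts.

\subsection{Geometric preliminaries}
For an integer $N\ge1$ let $\T_N:=(\R/2N\Z)^3$ and $\Z_N:=(\Z/2N\Z)^3$. Sets and functions on these spaces are identified with their periodic extensions. Let $Q:=(-\frac12,\frac12)^3$. A \emph{box} is a product of three bounded open intervals. For a norm $\psi$ we set $P_\psi(F):=\int_{\pa^*F}\psi(\nu_F)\,d\mathcal H^2$, and we write $P:=P_\varphi$. We refer to \cite{Ma} for sets of finite perimeter and for the Wulff inequality, which states that $P(E)\ge6|E|^{2/3}$ for $E\subset\R^3$ of finite measure, with equality for cubes. We need the following refinement, which is the case of the cube in the stability inequality of \cite{FZ}.

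\begin{theorem}[Figalli--Zhang]\label{thm:FZ}
There exist $\sigma,\gamma>0$ such that for every set of finite perimeter $E\subset\R^3$ with $|E|=1$ and $|E\Delta Q|\le\sigma$ there is a box $R$ with $|R|=1$ and
\[
P(E)\ge P(R)+\gamma|E\Delta R| .
\]
\end{theorem}

We also use the usual density estimate in the following form.

\begin{lemma}\label{lem:density}
Let $\psi$ be a norm with $\varphi/2\le\psi\le2\varphi$ and let $E\subset\T_N$ have finite perimeter. Fix $x$ and $\rho_0<1/2$, and set $B_\rho:=x+(-\rho,\rho)^3$ and $V(\rho):=|E\cap B_\rho|$. Assume that $V(\rho_0)<(\rho_0/6)^3$ and
\[
P_\psi(E)\le P_\psi(E\setminus B_\rho)+V(\rho)^{2/3}\qquad\text{for }0<\rho<\rho_0 .
\]
Then $V(\rho)=0$ for some $\rho>0$.
\end{lemma}

\begin{proof}
For a.e.\ $\rho$ we have $P_\psi(E\cap B_\rho)+P_\psi(E\setminus B_\rho)\le P_\psi(E)+4V'(\rho)$. The first term is at least $3V^{2/3}$, so $V'\ge V^{2/3}/2$. If $V>0$ on $(0,\rho_0)$, integration gives $V(\rho_0)\ge(\rho_0/6)^3$.
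\end{proof}

For $z\in\Z^3$ we write $(-1)^z:=(-1)^{z_1+z_2+z_3}$ and we call $z$ \emph{even} if $(-1)^z=1$. Given $\de\in(0,\frac18]$, the reference array is
\[
G:=\bigcup_{z\text{ even}}Q_z,\qquad Q_z:=z+(1-\de)Q .
\]
It consists of $4N^3$ cubes in $\T_N$. We denote by $U_t$ the open $t$-neighborhood of $G$ in the maximum norm. For $t<\de/2$ it is a union of cubes with disjoint closures. Distances are measured by
\[
d(F,F'):=\sup_x|(F\Delta F')\cap(x+Q)|,\qquad \alpha(F):=\min_y d(F,G+y).
\]
Clearly $d(F,F')\le|F\Delta F'|$, so $\alpha$ is continuous in $L^1$.

A map $h:\Z_N\to\R^3$ is \emph{admissible} if $\|h\|_\infty\le\de/8$. It defines the array of disjoint boxes
\[
G^h:=\bigcup_{z\text{ even}}R_z,\qquad R_z:=\prod_{i=1}^3\Big(z_i-\tfrac{1-\de}2+h_i(z-e_i),\ z_i+\tfrac{1-\de}2+h_i(z)\Big).
\]
Exactly one of $z$ and $z+e_i$ is even, so each number $h_i(z)$ is the displacement of exactly one face. Constant maps correspond to translations. We set $D_jh_i(z):=h_i(z+e_j)-h_i(z)$, we denote by $\|\cdot\|$ the norm of $\ell^2(\Z_N)$, and we define
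\[
\|Dh\|^2:=\sum_{i,j}\|D_jh_i\|^2,\qquad \cS(h):=\sum_{i\ne j}\|D_jh_i\|^2 .
\]
We say that $h$ is \emph{planar} if $h(z)=b_{z_i}e_i$ for some $i$ and some $2N$-periodic sequence $b$. In this case $\cS(h)=0$. Finally, if $\bar h$ is the mean of $h$, then
\begin{equation}\label{sobolev}
\|h-\bar h\|_\infty\le C\|Dh\| .
\end{equation}
This follows from discrete Fourier inversion and the Cauchy--Schwarz inequality, since the sum of $N^{-3}|q|^{-2}$ over the nonzero $q\in\frac\pi N\Z^3\cap(-\pi,\pi]^3$ is bounded independently of $N$.

\subsection{The energy functional}
The acoustic tensor of a cubic crystal is
\[
A(\xi)=\operatorname{diag}\big(c_{44}|\xi|^2+H\xi_i^2\big)+\beta\,\xi\otimes\xi .
\]
By the Sherman--Morrison formula, $\xi\cdot A(\xi)^{-1}\xi=(1-m(\xi))/\beta$, where
\begin{equation}\label{m}
m(\xi):=\frac1{1+\beta\Sigma(\xi)},\qquad \Sigma(\xi):=\sum_{i=1}^3f\Big(\frac{\xi_i^2}{|\xi|^2}\Big),\qquad f(s):=\frac s{c_{44}+Hs}.
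\end{equation}
The function $m$ is smooth away from the origin, homogeneous of degree zero and invariant under the symmetries of the cube, and $0<m<1$. Since $H>0$, the function $f$ is strictly concave.

We consider \eqref{energy} on $\T_N$, with $u\in H^1(\T_N;\R^3)$. Let $\hat\chi_F(\xi)$, $\xi\in\frac\pi N\Z^3$, be the Fourier coefficients of $\chi_F$. Since $\C I=(c_{11}+2c_{12})I$, minimization in each Fourier mode shows that the elastic energy equals
\[
\frac{\e^2}2(\C I:I)|F|-\frac{\e^2}2(c_{11}+2c_{12})^2|\T_N|\sum_{\xi\ne0}\xi\cdot A(\xi)^{-1}\xi\,|\hat\chi_F(\xi)|^2 .
\]
Therefore, up to a function of $|F|$ and $N$,
\begin{equation}\label{fourier}
\J(F)=P(F)+\Lambda\W(F),\quad \W(F):=|\T_N|\sum_{\xi\ne0}m(\xi)|\hat\chi_F(\xi)|^2,\quad \Lambda:=\frac{\e^2(c_{11}+2c_{12})^2}{2\beta}.
\end{equation}

\begin{remark}
Prescribing a mean strain or a mean stress changes $\J$ only by a function of $|F|$ and $N$. If the cells have side $\ell$ instead of $1$, rescaling replaces $\Lambda$ by $\ell\Lambda$. Thus, for a given misfit, $\Lambda$ is small for all sufficiently fine arrays.
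\end{remark}

It is convenient to discard the low frequencies. Fix a radial function $\eta\in C_c^\infty(\{|\xi|<1\})$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Let $\tilde m:=(1-\eta)m$, let $\widetilde T$ be the Fourier multiplier with symbol $\tilde m$, and set $\Wt(F):=\int_{\T_N}\chi_F\widetilde T\chi_F\,dx$. Since $m>0$ and $\hat\chi_G$ is supported in $\pi\Z^3$,
\begin{equation}\label{cut}
\W(F)\ge\Wt(F)\quad\text{for every }F,\qquad \W(G)=\Wt(G).
\end{equation}

We recall (see \cite[Chapter~III]{St}) that the inverse Fourier transform of $m$ is a multiple of the Dirac mass plus the principal value of a kernel $K$. This kernel is smooth away from $0$, homogeneous of degree $-3$, and has mean zero on spheres. In our case it is also even in each variable. Since $\tilde m$ is a smooth symbol of order zero, the kernel $\widetilde K=K-(\eta m)^\vee$ of $\widetilde T$ decays rapidly at infinity together with its derivatives.

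\begin{lemma}\label{lem:potential}
There is $C_0=C_0(\C)$ such that $\|\widetilde T\chi_{G^h}\|_{L^\infty}\le C_0$ for all admissible $h$.
\end{lemma}

\begin{proof}
We claim that $|\mathrm{p.v.}\int_RK|\le C$ for every box $R$. The even part of $\chi_{(a,b)}$ is
\[
\tfrac12\big(\operatorname{sgn}(b)\chi_{(-|b|,|b|)}-\operatorname{sgn}(a)\chi_{(-|a|,|a|)}\big).
\]
As $K$ is even in each variable, we may thus assume that $R$ is centered at the origin. Let $2\rho$ be its shortest side, say in direction $e_1$. The ball of radius $\rho$ contributes zero. The rest of $R$ lies in $\{|w_1|<\rho\le|w|\}$, where the integral of $|w|^{-3}$ equals $4\pi$. This proves the claim.

Since $(\eta m)^\vee$ is bounded, we get $|\widetilde T\chi_{R_z}|\le C$. By the decay of $\widetilde K$ this improves to $|\widetilde T\chi_{R_z}(x)|\le C(1+|x-z|)^{-4}$, and we conclude by summing over $z$.
\end{proof}

The stiffness of the edges will be measured by the constant in the next lemma, which is proved in the Appendix.

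\begin{lemma}\label{lem:kappa}
We have
\[
\kappa:=\int_\R K(0,1,t)\,dt=\frac1{2\pi^2}\int_\R\big(m(e_1)-m(t,1,0)\big)\,dt>0 .
\]
\end{lemma}

\section{Stability among arrays of boxes}\label{sec:boxes}

From now on $0<\Lambda\le1$. Given a Lagrange multiplier $\lambda$, to be fixed below, we set
\[
\F(F):=P(F)+\Lambda\Wt(F)-\lambda|F|,\qquad \E(h):=\F(G^h),\qquad \pa^2\E[h]:=\frac{d^2}{dt^2}\E(th)\Big|_{t=0}.
\]

\subsection{The energy in coordinates}\label{sec:coord}
With $I(R,R'):=\int_R\widetilde T\chi_{R'}\,dx$ we have
\begin{equation}\label{pairs}
\E(h)=\sum_{z\in\Z_N\text{ even}}\Big(P(R_z)-\lambda|R_z|+\Lambda\sum_{z'\in\Z^3\text{ even}}I(R_z,R_{z'})\Big).
\end{equation}
Each term is a smooth function of the positions of the faces. Indeed, if $R$ has sides $\ell_i$, then
\[
I(R,R)=\frac{\ell_1\ell_2\ell_3}{(2\pi)^3}\int_{\R^3}\tilde m\Big(\frac{\xi_1}{\ell_1},\frac{\xi_2}{\ell_2},\frac{\xi_3}{\ell_3}\Big)|\hat\chi_Q(\xi)|^2\,d\xi ,
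\]
which has bounded derivatives for $\ell_i\in[\frac12,2]$. For $z\ne z'$ the boxes are a positive distance apart, and $I(R_z,R_{z'})=\int_{R_z}\int_{R_{z'}}\widetilde K(y-x)\,dy\,dx$.

We call two even points \emph{neighbors} if their difference is $\pm e_i\pm e_j$ with $i\ne j$. For neighbors, the derivatives of $I(R_z,R_{z'})$ up to order three are bounded by $C_\de$. For all other pairs they are bounded by $C(1+|z-z'|)^{-10}$, since distinct boxes which are not neighbors are at distance at least $1/2$.

By translation invariance, $I(R_z,R_{z'})$ depends only on the differences $h_i(y)-h_i(z)$ with $y\in\{z-e_i,z',z'-e_i\}$. Each of them is a signed sum of at most $C(1+|z-z'|)$ values of $Dh$, taken along a lattice path whose shape depends only on $y-z$. The same holds for $P(R_z)$ and $|R_z|$.

By symmetry, the derivative of $\Wt(G^h)$ at $h=0$ with respect to the outward displacement of a face is the same for all faces, and by \eqref{pairs} it does not depend on $N$. It is bounded by $2C_0$, because Lemma~\ref{lem:potential} gives $|\Wt(G^h)-\Wt(G)|\le2C_0|G^h\Delta G|$. The corresponding derivatives of the perimeter and of the volume are $4(1-\de)$ and $(1-\de)^2$. We may therefore fix $\lambda$, independent of $N$ and with $|\lambda|\le C$, in such a way that $h=0$ is a critical point of $\E$. Applying Taylor's formula to each term of \eqref{pairs} and the Cauchy--Schwarz inequality along the paths, we obtain for admissible $h$
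\begin{equation}\label{taylor}
\Big|\E(h)-\E(0)-\frac12\pa^2\E[h]\Big|\le C_\de\|h\|_\infty\|Dh\|^2 .
\end{equation}

\begin{definition}
A quadratic form $\cR$ is \emph{local with constant $M$} if
\[
\cR(h)=\sum_{z\in\Z_N}\sum_{w\in\Z^3}\sum_{i,j,k,l}\big(A_{ijkl}(w)+(-1)^zB_{ijkl}(w)\big)D_jh_i(z)\,D_lh_k(z+w),
\]
with $\sum_w(1+|w|)(|A(w)|+|B(w)|)\le M$.
\end{definition}

The preceding discussion shows that the terms of \eqref{pairs} other than the interactions of neighbors contribute to $\pa^2\E$ a local form with constant $C$. The factor $(-1)^z$ comes from the restriction to even points.

\subsection{Positivity of the second variation}
The aim of this subsection is the following estimate.

\begin{theorem}\label{thm:second}
There exist $c_0,C_1>0$, depending only on $\C$, such that if $\de\le\exp(-C_1/\Lambda^2)$, then for every $N$ and every $h:\Z_N\to\R^3$
\[
\pa^2\E[h]\ge\frac{c_0\Lambda}2\|Dh\|^2 .
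\]
\end{theorem}

The proof has three ingredients. The first one identifies the part of the second variation which diverges as $\de\to0$.

\begin{proposition}\label{prop:edge}
We have $\pa^2\E[h]=2\kappa\Lambda|\log\de|\,\cS(h)+\cR(h)$, where $\cR$ is local with a constant depending only on $\C$.
\end{proposition}

\begin{proof}
It remains to study a pair of neighbors, and by symmetry we may take $z'=z+e_1+e_2$. Let $\zeta$ be a smooth radial cut-off function, equal to $1$ for $|w|\le\frac14$ and to $0$ for $|w|\ge\frac12$. Then $\widetilde K-\zeta K$ extends to a Schwartz function, so its contribution to $I(R_z,R_{z'})$ has bounded second derivatives.

Write $R_z=\prod(a_i,b_i)$ and $R_{z'}=\prod(a_i',b_i')$. The contribution of $\zeta K$ is
\[
\Phi:=\int_{\R^3}(\zeta K)(w)\,\omega_1(w_1)\,\omega_2(w_2)\,\omega_3(w_3)\,dw,
\]
where $\omega_i(t)$ is the length of $(a_i,b_i)\cap(a_i'-t,b_i'-t)$. For $|t|\le\frac12$ we have
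\[
\omega_1=(t-g_1)_+,\qquad\omega_2=(t-g_2)_+,\qquad\omega_3=g_5+t-(t-g_3)_+-(t-g_4)_+,
\]
where $g_1=a_1'-b_1$ and $g_2=a_2'-b_2$ are the two gaps, $g_3=a_3'-a_3$, $g_4=b_3'-b_3$ and $g_5=b_3-a_3'$. The $g_p$ are affine functions of $h$. At $h=0$ we have $g=(\de,\de,0,0,1-\de)$ and $\omega_3=1-\de-|t|$. We claim that at this point the derivatives $\Phi_{pq}:=\pa^2\Phi/\pa g_p\pa g_q$ satisfy
\begin{equation}\label{claim}
\Phi_{11}=\Phi_{22}=\kappa|\log\de|+O(1),\qquad\Phi_{pq}=O(1)\ \text{ in all other cases.}
\end{equation}

Setting $w'=(w_2,w_3)$, we have
\[
\Phi_{11}=\int_{\R^2}(\zeta K)(\de,w')\,(w_2-\de)_+\,(1-\de-|w_3|)\,dw' .
\]
We replace $(w_2-\de)_+$ by $(w_2)_+$ and the last factor by $1$, we restrict the integral to $|w'|>\de$, and then we replace $(\zeta K)(\de,w')$ by $(\zeta K)(0,w')$. Since $|K(w)|\le C|w|^{-3}$ and $|\nabla(\zeta K)(w)|\le C|w|^{-4}$, the total error is at most a constant times
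\[
\int_{|w'|<1}\Big(\frac\de{(\de+|w'|)^3}+\frac1{|w'|}\Big)dw'+\int_{|w'|<\de}\frac{dw'}{\de^2}+\int_{|w'|>\de}\frac{\de\,dw'}{|w'|^3}\le C .
\]
In polar coordinates we are left with
\[
\Phi_{11}=|\log\de|\int_{-\pi/2}^{\pi/2}K(0,\cos\theta,\sin\theta)\cos\theta\,d\theta+O(1),
\]
and the substitution $t=\tan\theta$ shows that this integral is $\kappa$. By symmetry $\Phi_{22}=\Phi_{11}$.

Next,
\[
\Phi_{12}=\int_{\{w_1,w_2>\de\}}\zeta K\,(1-\de-|w_3|)\,dw=(1-\de)\int_{\{w_1,w_2>\de\}}\zeta K\,dw+O(1).
\]
The integral of $\zeta K$ over $\{w_1,w_2>0,\ |w|>\de\}$ vanishes, because $K$ is even in each variable and has mean zero on spheres. This region differs from $\{w_1,w_2>\de\}$ by a subset of $\bigcup_{i=1,2}\{|w_i|\le\de<|w|\}$, on which the integral of $|w|^{-3}$ is at most $8\pi$. Hence $\Phi_{12}=O(1)$.

If $p\le2<q$, then $|\Phi_{pq}|\le C\int_{|w|<1}|w|^{-2}\,dw\le C$. Furthermore,
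\[
\Phi_{33}=\Phi_{44}=-\int_{\R^2}(\zeta K)(w_1,w_2,0)\,(w_1-\de)_+(w_2-\de)_+\,dw_1dw_2=O(1),
\]
as the integrand is bounded by $C(w_1^2+w_2^2)^{-1/2}$. The remaining derivatives vanish, and \eqref{claim} follows.

The bounded terms in \eqref{claim} add up to a local form with constant $C$. As for the logarithmic ones, note that $g_1-\de=D_2h_1(z)$ and $g_2-\de=D_1h_2(z)$. In general, for $i\ne j$ the number $D_jh_i(y)$ is, up to sign, the variation of exactly one gap. This is the gap in direction $e_i$ between $R_y$ and $R_{y+e_i+e_j}$ if $y$ is even, and between $R_{y+e_i}$ and $R_{y+e_j}$ otherwise. Since each pair occurs twice in \eqref{pairs}, the logarithmic terms add up to $2\kappa\Lambda|\log\de|\,\cS(h)$.
\end{proof}

The second ingredient concerns the planar perturbations, which the edges do not control.

\begin{proposition}\label{prop:planar}
There exist $c_0,\de_0>0$, depending only on $\C$, such that if $\de\le\de_0$, then $\pa^2\E[h]\ge c_0\Lambda\|Dh\|^2$ for every $N$ and every planar $h$.
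\end{proposition}

\begin{proof}
We may assume that $h(z)=b_{z_1}e_1$ and that $h$ is admissible. Every layer $\{z_1=j\}$ contains the same number of boxes, and the perimeter and the volume of a box are affine functions of its first side. Hence $P(G^h)$ and $|G^h|$ do not depend on $b$, and only $\Wt$ contributes.

\medskip
\noindent{\bf Step 1.} {\it (Reduction to one dimension)}
Let $p_j:=j+\frac12+b_j$, and let $s_b$ be equal to $(-1)^j$ on $(p_{j-1}+\frac\de2,p_j-\frac\de2)$ and to zero elsewhere. Then
\[
\chi_{G^h}(x)=\tfrac12\,s_b(x_1)s_0(x_2)s_0(x_3)+\tfrac12\,|s_b(x_1)|\,|s_0(x_2)|\,|s_0(x_3)| .
\]
The function $s_0(x_2)s_0(x_3)$ has frequencies $l=(l_2,l_3)$ in $L_1:=\pi(2\Z+1)^2$, while its absolute value has frequencies in the disjoint set $L_0:=2\pi\Z^2$. Let $\sigma_l(\de)\in[0,1]$ be the squared modulus of the corresponding Fourier coefficient. For $l\in L_1$ we have $\sigma_l(\de)\to\sigma_l:=16/(l_2l_3)^2$ as $\de\to0$. By Parseval's identity
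\[
\Wt(G^h)=N^2\sum_{l\in L_1}\sigma_l(\de)\,W_l(s_b)+N^2\sum_{l\in L_0}\sigma_l(\de)\,W_l(|s_b|),
\]
where $W_l$ is the quadratic form on $L^2(\R/2N\Z)$ with symbol $\tilde m(\cdot,l)$.

Let $k_l$ be the inverse Fourier transform of $\xi_1\mapsto\tilde m(\xi_1,l)-m(e_1)$. It is even, and $k_0$ is a Schwartz function. If $l\ne0$, then $\tilde m(\xi_1,l)=m(\xi_1/|l|,l/|l|)$. Since $\nabla m(e_1)=0$, the function $t\mapsto m(t,\omega)-m(e_1)$ and its derivatives are $O((1+|t|)^{-2})$, uniformly for $|\omega|=1$. It follows that $k_l$ is continuous and $|k_l(x)|\le C|l|(1+|l||x|)^{-6}$. In particular, for all $l\in L_0\cup L_1$,
\begin{equation}\label{kl}
|k_l(x)|\le C(1+|l|)^{-5}|x|^{-6}\qquad\text{if }|x|\ge\tfrac12 .
\end{equation}

Set $\Gamma_l(x):=\int_{|x|}^\infty(t-|x|)k_l(t)\,dt$. Its second derivative is $k_l$ minus a Dirac mass of weight $\int k_l$. Hence, for a periodic step function $s$,
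\[
W_l(s)=\tilde m(0,l)\int_0^{2N}s^2\,dx-\langle s',\Gamma_l*s'\rangle .
\]
For $s=s_b$ and $s=|s_b|$ the first term does not depend on $b$. The measure $s_b'$ has atoms of weight $(-1)^{j+1}$ at $p_j\pm\frac\de2$, and $|s_b|'$ has atoms of weight $\pm1$ at the same points. Writing $p_{j,n}:=p_{j+n}-p_j=n+b_{j+n}-b_j$, we get, up to constants,
\begin{align*}
W_l(s_b)&=2\sum_{j=1}^{2N}\sum_{n\ge1}(-1)^{n+1}\big(\Gamma_l(p_{j,n}-\de)+2\Gamma_l(p_{j,n})+\Gamma_l(p_{j,n}+\de)\big),\\
W_l(|s_b|)&=2\sum_{j=1}^{2N}\sum_{n\ge1}\big(\Gamma_l(p_{j,n}-\de)-2\Gamma_l(p_{j,n})+\Gamma_l(p_{j,n}+\de)\big).
\end{align*}
By \eqref{kl} we may differentiate term by term, and we find
\begin{equation}\label{oned}
\pa^2\E[h]=\Lambda(2N)^2\sum_{j=1}^{2N}\sum_{n\ge1}\tau_n(\de)\,(b_{j+n}-b_j)^2 .
\end{equation}
The coefficients $\tau_n(\de)$ do not depend on $N$. By \eqref{kl} and dominated convergence,
\begin{equation}\label{limit}
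\lim_{\de\to0}\sum_{n\ge1}n^2|\tau_n(\de)-\tau_n|=0,\qquad\text{where }\tau_n:=2(-1)^{n+1}\sum_{l\in L_1}\sigma_lk_l(n).
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it (Partial fractions)}
Fix $l\in L_1$ and regard $\Theta:=1/m(\xi_1,l)=1+\beta\Sigma$ as a function of $t=\xi_1^2$:
\[
\Theta(t)=1+\frac{\beta t}{(c_{44}+H)t+c_{44}|l|^2}+\sum_{i=2,3}\frac{\beta l_i^2}{c_{44}(t+|l|^2)+Hl_i^2}.
\]
This rational function is positive at $0$ and at infinity. The first fraction has a pole $t_1\in(-|l|^2,0)$ with negative residue. The sum has one or two poles, which lie to the left of $-|l|^2$ and have positive residues.

Therefore $\Theta$ passes from negative to positive values in $(t_1,0)$. It passes from positive to negative values to the left of all the poles, and also between the two poles of the sum if these are distinct. This gives as many zeros as there are poles. So these zeros are simple and there are no others. Denoting them by $-\mu_j^2$, with $0<\mu_1<\mu_j$ for $j\ge2$, we obtain
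\begin{equation}\label{partial}
m(\xi_1,l)-m(e_1)=\sum_j\frac{\rho_j}{t+\mu_j^2},\qquad k_l(x)=\sum_j\frac{\rho_j}{2\mu_j}e^{-\mu_j|x|},
\end{equation}
where $\rho_j=1/\Theta'(-\mu_j^2)$ is negative for $j\ge2$.

Since $l_i^2\ge\pi^2$ and $f$ is concave, at $t=\pi^2$ we have
\[
\frac{d\Sigma}{dt}=\sum_{i=2,3}\frac{l_i^2}{(t+|l|^2)^2}\Big[f'\Big(\frac t{t+|l|^2}\Big)-f'\Big(\frac{l_i^2}{t+|l|^2}\Big)\Big]\ge0 .
\]
Thus $dm/dt\le0$ at $t=\pi^2$. By \eqref{partial} this means that
\begin{equation}\label{weights}
\sum_jv_j\ge0,\qquad\text{where }v_j:=\frac{\rho_j}{(\pi^2+\mu_j^2)^2}.
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it (Positivity of the symbol)}
Summing geometric series we find
\[
\sum_{n\ge1}(-1)^{n+1}e^{-\mu n}(1-\cos nq)=\frac{\tanh(\mu/2)}2\,\frac{1-\cos q}{\cosh\mu+\cos q}.
\]
Hence, by \eqref{partial},
\[
\sum_{n\ge1}(-1)^{n+1}k_l(n)(1-\cos nq)=\frac{1-\cos q}4\sum_jv_j\Psi_q(\mu_j),
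\]
where
\[
\Psi_q(\mu):=\frac{\tanh(\mu/2)}\mu\cdot\frac{(\pi^2+\mu^2)^2}{2\cosh^2(\mu/2)}\cdot\frac{\cosh\mu+1}{\cosh\mu+\cos q}.
\]
The three factors are positive on $(0,\infty)$. The first is strictly decreasing and the third is nonincreasing. The second is decreasing too, because
\[
\cosh\frac\mu2=\prod_{n\ge0}\Big(1+\frac{\mu^2}{(2n+1)^2\pi^2}\Big).
\]
From \eqref{weights} we deduce
\[
\sum_jv_j\Psi_q(\mu_j)\ge\sum_{j\ge2}|v_j|\big(\Psi_q(\mu_1)-\Psi_q(\mu_j)\big)>0 .
\]
The right-hand side is continuous and periodic in $q$. We sum over $l\in L_1$ and keep only the term $l=(\pi,\pi)$. This gives $c_0>0$ such that
\[
\sum_{n\ge1}\tau_n(1-\cos nq)\ge2c_0(1-\cos q)\qquad\text{for all }q .
\]
By the discrete Parseval identity,
\[
\sum_j\sum_{n\ge1}\tau_n(b_{j+n}-b_j)^2\ge2c_0\sum_j(b_{j+1}-b_j)^2 .
\]
Finally, $\sum_j(b_{j+n}-b_j)^2\le n^2\sum_j(b_{j+1}-b_j)^2$ and $\|Dh\|^2=(2N)^2\sum_j(b_{j+1}-b_j)^2$. The statement now follows from \eqref{oned} and \eqref{limit}.
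\end{proof}

The third ingredient is an algebraic lemma. Its proof is given in the Appendix.

\begin{lemma}\label{lem:local}
Let $\cR$ be local with constant $M$. Assume that for some $a>0$ we have $\cR(h)\ge a\|Dh\|^2$ for all planar $h$. Then for all $h$
\[
\cR(h)\ge\frac a2\|Dh\|^2-\Big(a+\frac{CM^2}a\Big)\cS(h).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:second}}]
Let $\cR$ be the form in Proposition~\ref{prop:edge}. It coincides with $\pa^2\E$ on planar maps. If $\de\le\de_0$, Proposition~\ref{prop:planar} allows us to apply Lemma~\ref{lem:local} with $a=c_0\Lambda$, and we get
\[
\pa^2\E[h]\ge\frac{c_0\Lambda}2\|Dh\|^2+\Big(2\kappa\Lambda|\log\de|-\frac C\Lambda\Big)\cS(h).
\]
Since $\kappa>0$ by Lemma~\ref{lem:kappa}, it suffices to take $C_1$ large.
\end{proof}

\begin{remark}
The argument has no two-dimensional analogue. For the checkerboard in the plane, the map $h_i(z)=t(-1)^{z_i}$ enlarges half of the squares and shrinks the other half. It satisfies $\cS(h)=0$, preserves the total perimeter and increases the mean area by $4t^2$. The term $-\lambda|F|$ thus gives a negative contribution of order one, which the logarithmic term does not see. In three dimensions these contributions cancel between consecutive layers.
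\end{remark}

\section{Local minimality among sets of finite perimeter}\label{sec:min}

We now remove the restriction on the shapes and prove our main result.

\begin{theorem}\label{thm:main}
Let $\C$ be a positive definite cubic elasticity tensor satisfying \eqref{moduli}. There exist $\Lambda_0,C_1,c_1>0$, depending only on $\C$, such that if
\[
0<\Lambda\le\Lambda_0\qquad\text{and}\qquad0<\de\le\exp(-C_1/\Lambda^2),
\]
then the following holds for some $r=r(\C,\Lambda,\de)>0$. For every $N\ge1$ and every set of finite perimeter $F\subset\T_N$ with $|F|=|G|$ and $\alpha(F)\le r$,
\[
\J(F)\ge\J(G)+c_1\Lambda\,\alpha(F)^2 .
\]
\end{theorem}

\begin{proof}
We show that, even without the volume constraint,
\begin{equation}\label{free}
\F(F)\ge\F(G)+c_1\Lambda\,\alpha(F)^2\qquad\text{whenever }\alpha(F)\le r .
\end{equation}
By \eqref{fourier} and \eqref{cut} this implies the theorem. We take $C_1$ from Theorem~\ref{thm:second} and $\Lambda_0:=\min\{1,\gamma/(4C_0)\}$. After a translation we may assume that $d(F,G)\le r$. The number $r$ will be decreased finitely many times, independently of $N$ and $F$.

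\medskip
\noindent{\bf Step 1.} {\it (Separation of the particles)}
Let $M:=|\lambda|+\gamma$. By the direct method there is a minimizer $F'$ of $P(E)-M|E|$ among the sets $E$ with $F\cap U_{\de/8}\subset E\subset F$. Comparing it with $F$ we get
\begin{equation}\label{step1}
P(F)-\lambda|F|\ge P(F')-\lambda|F'|+\gamma|F\setminus F'| .
\end{equation}
Let $x\notin U_{\de/4}$ and $\rho\le\rho_0:=\de/8$. The cube $B_\rho=x+(-\rho,\rho)^3$ does not meet $U_{\de/8}$. Hence $F'\setminus B_\rho$ is a competitor, and $V(\rho):=|F'\cap B_\rho|\le r$. If $r\le M^{-3}$, minimality gives
\[
P(F')\le P(F'\setminus B_\rho)+MV(\rho)\le P(F'\setminus B_\rho)+V(\rho)^{2/3}.
\]
If also $r<(\de/48)^3$, Lemma~\ref{lem:density} shows that $F'$ has measure zero near $x$. Thus $F'\subset U_{\de/4}$ up to a null set. Consequently the sets $F_z:=F'\cap(z+Q)$, $z$ even, satisfy
\[
P(F')=\sum_zP(F_z),\qquad|F'|=\sum_z|F_z|,\qquad|F_z\Delta Q_z|\le r .
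\]

\medskip
\noindent{\bf Step 2.} {\it (Replacement by boxes)}
We claim that for each even $z$ there is a box $R_z$ with
\begin{equation}\label{step2}
|R_z|=|F_z|,\qquad P(F_z)\ge P(R_z)+\gamma|F_z\Delta R_z|,\qquad|R_z\Delta Q_z|\le3r .
\end{equation}
Let $Q_z'$ be the dilate of $Q_z$ about $z$ with volume $|F_z|$. Then $|Q_z'\Delta Q_z|\le r$ and $|F_z\Delta Q_z'|\le2r$. For small $r$ we may rescale $Q_z'$ to $Q$ and apply Theorem~\ref{thm:FZ}. As the side of $Q_z'$ is at most $1$, we obtain a box $R$ with the first two properties. If $|F_z\Delta R|\le2r$, it also has the third one. Otherwise the Wulff inequality gives
\[
P(F_z)\ge P(R)+2\gamma r\ge P(Q_z')+\gamma|F_z\Delta Q_z'|,
\]
and we take $R_z=Q_z'$.

By the last inequality in \eqref{step2}, the faces of $R_z$ lie within $Cr$ of those of $Q_z$. Hence $\bigcup_zR_z=G^h$ with $\|h\|_\infty\le Cr$, and $h$ is admissible for small $r$. Summing \eqref{step2} over $z$ and using \eqref{step1}, we arrive at
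\begin{equation}\label{surface}
P(F)-\lambda|F|\ge P(G^h)-\lambda|G^h|+\gamma|F\Delta G^h| .
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it (Conclusion)}
Since $\widetilde T$ is symmetric and nonnegative, Lemma~\ref{lem:potential} yields
\[
\Wt(F)\ge\Wt(G^h)+2\int_{\T_N}(\chi_F-\chi_{G^h})\,\widetilde T\chi_{G^h}\,dx\ge\Wt(G^h)-2C_0|F\Delta G^h| .
\]
By \eqref{surface} and the choice of $\Lambda_0$ we get $\F(F)\ge\E(h)+\frac\gamma2|F\Delta G^h|$. For small $r$, Theorem~\ref{thm:second} and \eqref{taylor} then give
\[
\F(F)\ge\F(G)+\frac{c_0\Lambda}8\|Dh\|^2+\frac\gamma2|F\Delta G^h| .
\]
On the other hand, by \eqref{sobolev},
\[
\alpha(F)\le d(F,G^h)+d(G^h,G+\bar h)\le\min\{1,|F\Delta G^h|\}+C\|Dh\| .
\]
Thus $\alpha(F)^2\le2|F\Delta G^h|+C\|Dh\|^2$, and \eqref{free} follows.
\end{proof}

\section{Absence of coarsening}\label{sec:dyn}

Ripening is usually modeled by the Mullins--Sekerka flow with elasticity, see \cite{FPL,AS}. This flow preserves the total volume and decreases $\J$, but it lets the particles exchange mass. The next statement uses only these two properties and continuity in time. It therefore applies to any notion of solution which has them.

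\begin{theorem}\label{thm:dyn}
Let $\Lambda$, $\de$, $r$ and $c_1$ be as in Theorem~\ref{thm:main} and let $N\ge1$. Let $(F_t)_{t\ge0}$ be a family of subsets of $\T_N$, continuous in $L^1$, with $|F_t|=|G|$ and $\J(F_t)\le\J(F_0)$ for all $t$. If $\alpha(F_0)<r$ and $\J(F_0)<\J(G)+c_1\Lambda r^2$, then
\[
\alpha(F_t)^2\le\frac{\J(F_0)-\J(G)}{c_1\Lambda}\qquad\text{for all }t\ge0 .
\]
In particular, at every time $F_t$ fills each of the $4N^3$ cubes of a translate of $G$ up to a set of measure less than $r$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} the estimate holds whenever $\alpha(F_t)\le r$, and then it gives $\alpha(F_t)<r$. Hence the continuous function $t\mapsto\alpha(F_t)$ never takes the value $r$.
\end{proof}

\section{Smooth surface tensions}\label{sec:smooth}

In a given box the exact facets are not needed. Let $\J_\psi$ be the functional \eqref{energy} with $\varphi$ replaced by a norm $\psi$, which may be smooth and uniformly elliptic. We use the perturbation argument of Kohn and Sternberg \cite{KS}. Unlike in the previous sections, the constants may now depend on $N$.

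\begin{theorem}\label{thm:smooth}
Let $\Lambda$ and $\de$ be as in Theorem~\ref{thm:main} and fix $N$. If $\theta>0$ is small enough and $\psi$ is a norm with $|\psi-\varphi|\le\theta\varphi$, then there is a set $G_\psi\subset U_{\de/4}$ which is an $L^1$-local minimizer of $\J_\psi$ among the subsets of $\T_N$ of its own volume. Moreover $|G_\psi\Delta G|\to0$ as $\theta\to0$. In particular, $G_\psi$ consists of at least $4N^3$ mutually separated particles.
\end{theorem}

\begin{proof}
Let $G_\psi$ minimize $P_\psi(F)+\Lambda\W(F)-\lambda|F|$ in the $L^1$-closed class $\{\alpha(F)\le r\}$. Comparing with $G$ and using \eqref{cut}, we find $P(G_\psi)\le C_N$ and $\F(G_\psi)\le\F(G)+C_N\theta$. By \eqref{free}, $\alpha(G_\psi)\to0$ as $\theta\to0$. Hence the constraint is not active for small $\theta$, and $G_\psi$ is a local minimizer. We translate it so that $d(G_\psi,G)=\alpha(G_\psi)$.

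Let $x\notin U_{\de/4}$ and $\rho\le\de/8$, and let $B_\rho$ and $V$ be as in Lemma~\ref{lem:density} with $E=G_\psi$. The set $G_\psi\setminus B_\rho$ is a competitor. The multiplier $m$ is bounded on $L^4(\T_N)$ by the Mikhlin theorem, so H\"older's inequality gives $\W(G_\psi\setminus B_\rho)\le\W(G_\psi)+C_NV(\rho)^{3/4}$. Therefore
\[
P_\psi(G_\psi)\le P_\psi(G_\psi\setminus B_\rho)+C_NV(\rho)^{3/4}.
\]
Since $V(\rho)\le\alpha(G_\psi)$, Lemma~\ref{lem:density} applies for small $\theta$. It shows that $G_\psi\subset U_{\de/4}$ up to a null set.
\end{proof}

\section{Appendix: technical lemmas}

We first record the discrete estimates behind Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:sums}
Set $d_i:=D_ih_i$. For every $w\in\Z^3$,
\begin{align}
\Big|\sum_z(-1)^zd_i(z)d_k(z+w)\Big|&\le4\|Dh\|\,\cS(h)^{1/2}&&\text{for all }i,k,\label{s1}\\
\Big|\sum_zd_i(z)d_k(z+w)\Big|&\le\cS(h)&&\text{for }i\ne k,\label{s2}\\
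\Big|\sum_zd_i(z)\big(d_i(z+w)-d_i(z+w_ie_i)\big)\Big|&\le4|w|\,\|Dh\|\,\cS(h)^{1/2}&&\text{for all }i.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
For $j\ne i$ we have $\|D_jd_i\|=\|D_iD_jh_i\|\le2\cS(h)^{1/2}$. This gives \eqref{s3} by telescoping.

For \eqref{s1} we choose $j\notin\{i,k\}$, which is possible because the dimension is three. Replacing $z$ by $z+e_j$ changes the sign of $(-1)^z$. Hence the sum equals $-\frac12\sum_z(-1)^zD_j\big(d_i\,d_k(\cdot+w)\big)(z)$. Its modulus is at most $\frac12(\|D_jd_i\|\|d_k\|+\|d_i\|\|D_jd_k\|)$.

Finally, the discrete Fourier transforms satisfy $|\widehat{d_i}|\,|\widehat{d_k}|=|\widehat{D_kh_i}|\,|\widehat{D_ih_k}|$ pointwise. By Parseval's identity the sum in \eqref{s2} is bounded by $\|D_kh_i\|\|D_ih_k\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The terms of $\cR$ which contain a factor $D_jh_i$ with $j\ne i$ are bounded in total by $CM\|Dh\|\cS(h)^{1/2}$. Applying Lemma~\ref{lem:sums} to the other terms, we obtain
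\begin{equation}\label{R0}
|\cR(h)-\cR_0(h)|\le CM\|Dh\|\,\cS(h)^{1/2},\qquad\cR_0(h):=\sum_{i,z,w}A_{iiii}(w)\,d_i(z)\,d_i(z+w_ie_i).
\end{equation}
In particular $\cR=\cR_0$ on planar maps.

Now $\cR_0(h)$ is the sum, over $i$ and over the lattice lines parallel to $e_i$, of a quadratic form $\mathcal Q_i$ evaluated on the restriction of $h_i$ to the line. For $h(z)=b_{z_i}e_i$ we have $\cR_0(h)=(2N)^2\mathcal Q_i(b)$. The assumption thus says that $\mathcal Q_i(b)\ge a\sum_j(b_{j+1}-b_j)^2$ for every $2N$-periodic $b$. Hence, for all $h$,
\[
\cR_0(h)\ge a\sum_i\|d_i\|^2=a\|Dh\|^2-a\,\cS(h).
\]
We conclude by \eqref{R0} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Since $m$ is even and $\nabla m(e_1)=0$, we have
\begin{equation}\label{quad}
|m(\xi)-m(e_1)|\le C\,\frac{\xi_2^2+\xi_3^2}{|\xi|^2}.
\end{equation}
So the integral $\kappa':=\int_\R(m(e_1)-m(t,1,0))\,dt$ converges. It is positive by \eqref{m}, because strict concavity and $f(0)=0$ give $f(s)+f(1-s)>f(1)$ for $0<s<1$.

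Let $g\in C_c^\infty(0,\infty)$, and for $s>0$ set
\[
g_s(w):=\frac1{s\sqrt\pi}\,e^{-w_1^2/s^2}\,g(w_2)\,e^{-s^2w_3^2}.
\]
This Schwartz function vanishes near the origin. Therefore
\[
\int_{\R^3}Kg_s\,dw=\frac1{(2\pi)^3}\int_{\R^3}\big(m(\xi)-m(e_1)\big)\hat g_s(\xi)\,d\xi .
\]
Let $s\to0$. By homogeneity the left-hand side tends to $\kappa\int g(x)x^{-2}\,dx$. By \eqref{quad} the right-hand side tends to
\[
\frac1{4\pi^2}\int_{\R^2}\big(m(\xi_1,\xi_2,0)-m(e_1)\big)\hat g(\xi_2)\,d\xi_1d\xi_2=-\frac{\kappa'}{4\pi^2}\int_\R|\xi_2|\,\hat g(\xi_2)\,d\xi_2=\frac{\kappa'}{2\pi^2}\int\frac{g(x)}{x^2}\,dx .
\]
In the last equality we used that the inverse Fourier transform of $|\xi_2|$ equals $-1/(\pi x^2)$ away from the origin. Hence $\kappa=\kappa'/(2\pi^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} H. Abels, S. Schaubeck, \emph{Sharp interface limit for the Cahn--Larch\'e system}, Asymptot. Anal. 91 (2015); arXiv:1403.1151.

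\bibitem{AFM} E. Acerbi, N. Fusco, M. Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013), 515--557.

\bibitem{AN} A. J. Ardell, R. B. Nicholson, \emph{On the modulated structure of aged Ni--Al alloys} (with an appendix by J. D. Eshelby), Acta Metall. 14 (1966), 1295--1309.

\bibitem{BCT} M. Bonacini, R. Cristoferi, I. Topaloglu, \emph{Minimality of polytopes in a nonlocal anisotropic isoperimetric problem}, Nonlinear Anal. 205 (2021); arXiv:2004.03628.

\bibitem{CNT} R. Choksi, R. Neumayer, I. Topaloglu, \emph{Anisotropic liquid drop models}, Adv. Calc. Var. 15 (2022), 109--131.

\bibitem{FM} A. Figalli, F. Maggi, \emph{On the shape of liquid drops and crystals in the small mass regime}, Arch. Ration. Mech. Anal. 201 (2011), 143--207.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Strong stability for the Wulff inequality with a crystalline norm}, Comm. Pure Appl. Math. 75 (2022); arXiv:1910.09515.

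\bibitem{FPL} P. Fratzl, O. Penrose, J. L. Lebowitz, \emph{Modeling of phase separation in alloys with coherent elastic misfit}, J. Stat. Phys. 95 (1999), 1429--1503.

\bibitem{Jo} W. C. Johnson, \emph{On the elastic stabilization of precipitates against coarsening under applied load}, Acta Metall. 32 (1984), 465--475.

\bibitem{JVZ} W. C. Johnson, P. W. Voorhees, D. E. Zupon, \emph{The effects of elastic stress on the kinetics of Ostwald ripening: the two-particle problem}, Metall. Trans. A 20 (1989), 1175--1187.

\bibitem{Kh} A. G. Khachaturyan, \emph{Theory of Structural Transformations in Solids}, Wiley, 1983.

\bibitem{KK} H. Kn\"upfer, R. V. Kohn, \emph{Minimal energy for elastic inclusions}, Proc. R. Soc. A 467 (2011), 695--717.

\bibitem{KS} R. V. Kohn, P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

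\bibitem{ON} A. Onuki, H. Nishimori, \emph{Anomalously slow domain growth due to a modulus inhomogeneity in phase-separating alloys}, Phys. Rev. B 43 (1991), 13649.

\bibitem{PPB} V. Perovic, G. R. Purdy, L. M. Brown, \emph{On the stability of arrays of precipitates}, Acta Metall. 27 (1979), 1075--1084.

\bibitem{QLZ} Y. Qiang, C. Luo, D. Zwicker, \emph{Theory of elastic microphase separation}, arXiv:2307.06136.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SV} C. H. Su, P. W. Voorhees, \emph{The dynamics of precipitate evolution in elastically stressed solids. I. Inverse coarsening}, Acta Mater. 44 (1996), 1987--1999.

\bibitem{TAV} K. Thornton, N. Akaiwa, P. W. Voorhees, \emph{Large-scale simulations of Ostwald ripening in elastically stressed solids. II. Coarsening kinetics and particle size distribution}, Acta Mater. 52 (2004), 1365--1378.

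\bibitem{WCK} Y. Wang, L.-Q. Chen, A. G. Khachaturyan, \emph{Particle translational motion and reverse coarsening phenomena in multiparticle systems induced by a long-range elastic interaction}, Phys. Rev. B 46 (1992), 11194--11197.

\end{thebibliography}

\end{document}
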